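\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\bar\lambda}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The front of BBM with decay of mass]
{The width and the lag of the front\\ of branching Brownian motion with decay of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addario-Berry, Berestycki and Penington [\emph{Comm. Pure Appl. Math.} \textbf{72} (2019)] conjectured that the front of branching Brownian motion with decay of mass has almost surely bounded width. We prove this at all density levels when the interaction radius is at most one, and at low levels for every radius. We also show that the front lags behind $\sqrt2\,t$ by a distance of order $t^{1/3}$ at \emph{all} large times, and that the heaviest particle has mass $\exp(-\Theta(t^{1/3}))$. The proof localizes the particles of a given mass in tubes attached to the front, and compares different tubes by a cross-ratio inequality.
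\end{abstract}

\maketitle

\section{Introduction}

Branching Brownian motion (BBM) with decay of mass was introduced by Addario-Berry and Penington \cite{AP} to model a spreading population that competes for resources. One particle starts at the origin. Particles move as independent standard Brownian motions and split in two at rate one. Write $X_i(t)$, $i\le n(t)$, for the positions at time $t$, and $X_i(s)$, $s\le t$, for the ancestral paths. Fix $\mu>0$ and the interaction radius $R=\sqrt\mu$. In the normalization of \cite{ABP}, the local density and the masses are defined by
\begin{equation}
\zeta(t,x)=\frac1{2R}\sum_{i:\,0<|X_i(t)-x|<R}M_i(t),\qquad
M_i(t)=\exp\Big(-\int_0^t\zeta(s,X_i(s))\,ds\Big).
\end{equation}
The radius used in \cite{AP} is $R=1$.

Addario-Berry, Berestycki and Penington \cite{ABP} showed that over bounded time windows the mass follows the nonlocal Fisher--KPP equation
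\begin{equation}\label{pde}
u_t=\tfrac12u_{xx}+u\,(1-\phi*u),\qquad \phi=\tfrac1{2R}\mathbf 1_{[-R,R]} .
\end{equation}
The front of \eqref{pde} lies at logarithmic distance from $\sqrt2\,t$ \cite{BHR,Pe}, and so does the rightmost particle \cite{Br}. The mass of the particle system is slower. For $\alpha\in(0,1)$, let
\[
d(t,\alpha)=\inf\{x>0:\zeta(t,x)<\alpha\},\qquad D(t,\alpha)=\sup\{x:\zeta(t,x)>\alpha\},
\]
and put $c^*=3^{4/3}\pi^{2/3}2^{-7/6}$. By \cite{AP} and \cite[Theorem 1.12]{ABP}, for small $\alpha$, almost surely
\begin{equation}\label{known}
\liminf_{t\to\infty}\frac{\sqrt2t-D(t,\alpha)}{t^{1/3}}\le c^*\le\limsup_{t\to\infty}\frac{\sqrt2t-D(t,\alpha)}{t^{1/3}},
\end{equation}
and the same holds for $d$.

These inequalities concern subsequences of times. Our results describe the front at all large times. Set $\alpha_\mu=1$ if $\mu\le1$. For $\mu>1$, $\alpha_\mu$ is a positive constant, specified in Section \ref{outline}.

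\begin{thm}[Bounded width]\label{width}
For $0<\alpha<\alpha_\mu$,
\begin{equation}\label{conj}
\limsup_{t\to\infty}\Big|\inf_{s\ge0}d(t+s,\alpha)-D(t,\alpha)\Big|<\infty\quad\text{almost surely.}
\end{equation}
\end{thm}

\begin{thm}[Order of the lag]\label{lag}
There are $c,C\in(0,\infty)$, depending only on $\mu$, such that for $0<\alpha<\alpha_\mu$, almost surely,
\begin{gather}
\frac{2^{2/3}}3\,c^*\le\liminf_{t\to\infty}\frac{\sqrt2t-d(t,\alpha)}{t^{1/3}}
\le\limsup_{t\to\infty}\frac{\sqrt2t-d(t,\alpha)}{t^{1/3}}\le C,\label{lag1}\\
\liminf_{t\to\infty}\frac1{\log t}\int_1^t\frac{\sqrt2s-d(s,\alpha)}{s^{1/3}}\,\frac{ds}s\ge c^*,\label{lag2}\\
e^{-Ct^{1/3}}\le\max_{i\le n(t)}M_i(t)\le e^{-ct^{1/3}}\quad\text{for all large }t.\label{mass}
\end{gather}
Moreover, $D(t,\alpha)-d(t,\alpha)$ stays bounded as $t\to\infty$.
\end{thm}

Statement \eqref{conj}, for $\alpha<1$, is the conjecture that follows Theorem 1.11 in \cite{ABP}. That theorem shows, for small $\alpha$, that $d$ catches up with $D$ within time $O(\log t)$. As far as we know, the best earlier upper bounds valid at all large times were $o(t)$ for the lag and $t^{-1+o(1)}$ for the largest mass \cite[Corollary 1.10, Proposition 1.9]{ABP}. We also prove that $\zeta$ tends to $1$ behind the front for all $\mu\le1$, which was known for sufficiently small $\mu$ \cite[Theorem 1.7]{ABP}.

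Two questions remain open. We do not prove that the ratio in \eqref{lag1} converges to $c^*$, as conjectured in \cite{AP}. Inequality \eqref{lag2} is one half of that statement, in logarithmic average. Nor do we treat levels $\alpha$ close to $1$ when $\mu>1$. For large $\mu$, equation \eqref{pde} has periodic steady states \cite{HR}, and $\zeta$ is not expected to settle at $1$.

Small populations at the leading edge slow down many fronts of Fisher--KPP type, as observed by Brunet and Derrida \cite{BD}; see \cite{MP} for a model with nonlocal competition. Usually the size of that population is a parameter. Here it is set by the masses, which in turn depend on the whole past of the front. Controlling this feedback is the main difficulty.

\section{Outline of the proof}\label{outline}

We fix $\de=10^{-4}$. Constants $c,C$ are deterministic and depend only on $\mu$. All statements about large times hold almost surely, with a threshold that may be random.

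The \emph{depth} of a point $x$ at time $t$ is $V=2t-\sqrt2x$, and $\zeta[t,V]$ is the density at depth $V$. Particle $i$ has depth $V_i$ and \emph{cost} $h_i=-\log M_i$. Put
\begin{equation}
Z(t)=\sum_iM_i(t)e^{-V_i(t)},\qquad \la(t)=-\log Z(t).
\end{equation}
Directly from the definitions,
\begin{equation}\label{ahead}
\zeta[t,V]\le Ce^{V-\la(t)}.
\end{equation}
Theorems \ref{width} and \ref{lag} follow from the next three results.

\begin{thm}[Position of the front]\label{position}
There is $z_0>0$ such that, for all large $t$,
\begin{equation}\label{behind}
\begin{aligned}
\zeta[t,V]&\ge z_0&&\text{for }\la(t)+t^{8\de}\le V<2t,\\
\la(t)&\le\la(r)+t^{8\de}&&\text{for }t-t^{1/2}\le r\le t .
\end{aligned}
\end{equation}
Moreover, \eqref{mass} holds, and \eqref{lag1}, \eqref{lag2} hold with $\la(t)/\sqrt2$ in place of $\sqrt2t-d(t,\alpha)$.
\end{thm}

\begin{thm}[Steepness of the front]\label{steep}
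There is $z_1\in(0,z_0]$ such that $\xi(t)=d(t,z_1)$ satisfies, for all large $t$ and all $K,s\ge0$,
\[
\zeta(t,\xi(t)+K)\le Ce^{-K/3},\qquad \xi(t)-C\le\xi(t+s)\le\xi(t)+C(1+s).
\]
\end{thm}

\begin{thm}[Equilibrium behind the front]\label{equil}
If $\mu\le1$, then
\[
\lim_{K\to\infty}\limsup_{t\to\infty}\sup_{0\le x\le\xi(t)-K}|\zeta(t,x)-1|=0 .
\]
\end{thm}

Indeed, set $\alpha_\mu=z_1$ for $\mu>1$. By Theorems \ref{steep} and \ref{equil}, for $\alpha<\alpha_\mu$ both $d(t,\alpha)$ and $D(t,\alpha)$ equal $\xi(t)+O(1)$. Since $\inf_{s\ge 0}\xi(t+s)\ge\xi(t)-C$, this gives Theorem \ref{width}. By \eqref{ahead} and \eqref{behind}, $\xi(t)=\sqrt2t-\la(t)/\sqrt2+O(t^{8\de})$, which gives Theorem \ref{lag}.

Most of the work goes into Theorem \ref{position}, proved in Section \ref{secpos}. A population avoids further cost by staying ahead of the front. If the front is at depth $b(t)$, such a population fills a tube whose width solves $\ell'=b'-\pi^2/\ell^2$. For a deterministic barrier this equation goes back to Jaffuel \cite{J}; see also \cite{R2} and its use in \cite{AP}. We show that paying a cost of order $w^3$ widens the tube by order $w$, and by no more. Thus the solution started from $x$ describes the particles with cost of order $x^3$. It remains to bound the time at which this solution collapses. For that we use the monotonicity of the cross-ratio of four solutions, as in the Koebe principle of one-dimensional dynamics \cite{MS}.

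Once \eqref{mass} is known, the noise in the evolution of the mass is negligible on time scales up to $t^{1/10}$. This suffices for Theorems \ref{steep} and \ref{equil}, proved in Section \ref{secwidth}. The martingale estimates for tubes are postponed to Section \ref{sectubes}.

\section{The position of the front}\label{secpos}

\subsection{Preliminaries and localization in tubes}

Besides \eqref{known}, we use the following known facts. They hold for all large $t$, with deterministic constants $\bar z\ge1$, $z_0\le\frac12$ and $R_0$. We take $z_0$ so small that \eqref{known} holds for $\alpha=z_0$.
\begin{itemize}
\item[(P1)] $\sup_x\zeta(t,x)\le\bar z$ \cite[Theorem 1.8]{ABP}.
\item[(P2)] $d(t',z_0)\ge D(t,z_0)$ for all $t'\ge t+R_0\log t$ \cite[Theorem 1.11]{ABP}.
\item[(P3)] $\sum_ie^{-V_i(t)}\le1$ \cite{LS} and $\min_iV_i(t)\le\log^2t$ \cite{HS,R1}. Also $n(t)\le e^{3t/2}$ and $\max_i|X_i(t)|\le2t$.
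\end{itemize}
In particular $0\le V_i\le5t$, $h_i\le2\bar zt$, and every unit interval carries mass at most $C$. Let
\[
W(t,h)=\sum_{i:\,h_i(t)<h}e^{-V_i(t)},\qquad U(t,h)=-\log W(t,h),\qquad\ol(t)=\sup_{r\le t}\la(r).
\]
The particles with cost at least $h$ contribute at most $e^{-h}$ to $Z$. Hence
\begin{equation}\label{half}
W(t,h)\ge Z(t)/2\quad\text{if }h\ge\la(t)+1 .
\end{equation}

\begin{lem}\label{mono}
For large $r$, all $t\ge r$ and all integers $h\le r$, we have $U(t,h)\ge U(r,h)-\log^2r$ and $\la(t)\ge\la(r)-\log^2r$. In particular, $\ol(t)\le\la(t)+\log^2t$ for large $t$.
\end{lem}

\begin{proof}
Both $W(\cdot,h)$ and $Z$ are nonnegative supermartingales. For large $n$, their nonzero values on $[n,n+1]$ lie in $[e^{-n^2},1]$. For an integer $0\le k\le n^2$, consider the first time in $[n,n+1]$ at which one of them is at most $e^{-k}$. The probability that it later exceeds $n^{10}e^{-k}$ is at most $n^{-10}$. Sum over $h,k,n$ and apply Borel--Cantelli.
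\end{proof}

We replace $\ol$ by the adapted function
\begin{equation}
b(t)=\inf_{0\le r\le t}\Big\{\ol(r)+\int_r^ts^{-2/3+3\de}\,ds\Big\}.
\end{equation}
It satisfies $0\le b'\le t^{-2/3+3\de}$ and $0\le b\le\min(\ol,3t^{1/3+3\de})$. By a \emph{solution} we mean a solution, for $t\ge1$, of
\begin{equation}\label{flow}
\ell'=b'-\frac{\pi^2}{\max(\ell,L_0)^2},\qquad L_0(t)=t^{1/3-2\de}.
\end{equation}
For every solution, $\ell-b$ decreases. The distance between two solutions never decreases, and if $L_0\le\ell<\tilde\ell$, then
\begin{equation}\label{gap}
\big(\log(\tilde\ell-\ell)\big)'=\pi^2\,\frac{\ell+\tilde\ell}{\ell^2\tilde\ell^2}\ge\frac{2\pi^2}{\tilde\ell^3}.
\end{equation}
Since $b'\le L_0^{-2}$, for large $r$ we also have
\begin{equation}\label{death}
\ell(r)\le L_0(r)\ \Longrightarrow\ \ell\text{ decreases after }r,\text{ and }\ell\le0\text{ after }r+L_0(r)^3 .
\end{equation}

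In the statements below, $T$ is a large integer, all times lie in $[T^{1/4},T]$, and
\[
\gamma=\lceil\log^2T\rceil,\qquad E=\lceil T^{1/100}\rceil .
\]
For integers $u\le y$, we say that the \emph{packet} $(y,u,h)$ is present at time $t$ if at least $e^{y-u}$ particles have depth in $[y,y+1]$ and cost at most $h$. We call $y$ its position, $u$ its level and $h$ its cost. Its mass is at least $e^{y-u-h}$. Every packet that is present satisfies
\begin{equation}\label{packet}
u\ge-1,\qquad y\le u+h+C,\qquad u+h+1\ge\la(t)\ge b(t)-\gamma .
\end{equation}
Conversely, by the pigeonhole principle, a set of particles with $\sum e^{-V_i}\ge e^{-a}$ contains a packet of level at most $a+2\log T$.

The next three lemmas are proved in Section \ref{sectubes}. For large $T$ they hold simultaneously for all values of their parameters.

\begin{lem}[Moving a packet]\label{move}
Let $(y,u,h)$ be present at time $t$, let $s=\lceil t\rceil$, and let $n$ be an integer.

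\textup{(a)} If $n\ge\gamma$, then a packet $(y',u',h+1+(n+1)\zeta^*)$ is present at time $s+n$, with $|y'-y|\le8n$ and $y'-u'\ge y-u+2n/3$. Here $\zeta^*$ is the supremum of $\zeta[r,V]$ over $r\in[s-1,s+n]$ and $|V-y|\le8n$.

\textup{(b)} Let $t=s$, let $y'$ be an integer, and let $J\supset[y-1,y+2]\cup[y',y'+1]$ be an interval with integer endpoints. Put $\Delta=\lceil40n/|J|^2\rceil+\gamma$. If $n\ge2|J|^2$ and $\min J\ge u+\Delta$, then $(y',u+\Delta,h+1+n\zeta^*)$ is present at time $s+n$. Here $\zeta^*$ is the supremum of $\zeta[r,V]$ over $[s,s+n]\times J$.
\end{lem}

\begin{lem}[Upper bound in a tube]\label{upper}
Let $s,h,w,y$ be integers with
\begin{equation}\label{param}
E\le w\le s^{2/5},\qquad h\le w^3,\qquad|y|\le s^{1/2},\qquad W(s,h)\le e^{-y}.
\end{equation}
Let $(\beta,L)$ be one of at most $T^C$ prescribed pairs of adapted Lipschitz processes with $|\beta'|,|L'|\le t^{-2/3+5\de}$ and $\max(L_0,2w)\le L\le T$. Put
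\[
u(t)=y-C_1w+\int_s^t\frac{\pi^2}{L^2},\qquad C_1=\lceil6/z_0\rceil+3 .
\]
Then $W(t,h)\le e^{-u(t)}$ for as long as $\beta+w-L\le u-1$ and $\zeta[t,\cdot]\ge z_0$ on $[\beta(t),2t)$.
\end{lem}

\begin{lem}[Lower bound in a tube]\label{lower}
Let $(y,u,h)$ be present at an integer time $s$, with $u+2E\le y\le b(s)-2E$. Let $1\le w\le s^{2/5}$ be an integer, and let $\ell$ be the solution with $\ell(s)=b(s)-u+w/4-2E$. For as long as $\ell\ge\max(L_0,2w)$, a packet is present at time $t$ with position at most $b(t)+w$, level at most $b(t)-\ell(t)+w/4$, and cost at most
\[
h+Cw^2\big(w\sigma(t)+E\big),\qquad\text{where }\sigma(t)=\int_s^t\pi^2\ell^{-3}.
\]
\end{lem}

We record two consequences of Lemma \ref{move}. The second is a form of the self-correction of the density used in \cite{AP}.

\begin{lem}\label{prep}
Let $(y,u,h)$ be present at time $t$, and let $m\in[\gamma,t^{2/5}]$ be an integer.

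\textup{(a)} Let $Y\ge\max(y-m,u+50m)$ be an integer. At some integer time in $[t,t+Cm^2]$, a packet $(y',u',h+Cm^2)$ is present with $u'\le u+46m$ and $u'+4m\le y'\le Y$.

\textup{(b)} If $y-u-h\ge-m$, then $\zeta[r,\cdot]\ge z_0$ on $[y+Cm,2r)$ for all $r\in[t+20m,t+21m]$.
\end{lem}

\begin{proof}
(a) Lemma \ref{move}(a) with $n=6m$ gives a packet with $u_1+4m\le y_1\le Y+49m$ and $u_1\le u+44m$. If $y_1\le Y$, we are done. Otherwise move it to $Y$ by Lemma \ref{move}(b), with $J=[Y,Y+51m]$ and $n=2|J|^2$. Here $\Delta\le2m$. The costs are bounded by (P1).

(b) Apply Lemma \ref{move}(a) with $n=12m$. If $\zeta^*\le z_0$, the new packet has mass at least $e^{m-2}$, contrary to (P1). So $\zeta>z_0$ at some time in $[t-1,t+12m+1]$ and some depth at most $y+96m$. Now apply (P2).
\end{proof}

\subsection{The front at regular times}

Call $t$ \emph{regular} if $\ol(t)\le2t^{1/3+\de}$. We show that at a regular time the front is at depth close to $b(t)$. The first step is that particles of low cost are too slow to matter.

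\begin{lem}\label{slow}
For large $t$ and $h=\lceil t^{1/3-\de}\rceil$, we have $U(t,h)\ge ct^{1/3+2\de}$.
\end{lem}

\begin{proof}
Take $T=\lceil2t\rceil$ and write $U=U(\cdot,h)$. We may assume $U(t)\le t^{2/5}$. We claim that, for a large constant $K\in\mathbb N$,
\[
U(s+Kh^3)>U(s)+h
\]
for every integer $s$ with $[s-20h,s+Kh^3]\subset[t/2,t]$. Summing over $ct/h^3$ consecutive blocks and using Lemma \ref{mono} then gives the result.

If the claim fails, then $U(r)\le U(s)+2h$ on $[s-20h,s+Kh^3]$ by Lemma \ref{mono}. A unit interval contains at most $Ce^h$ particles of cost less than $h$. So at each of these times, one such particle has depth at most $U(s)+4h$. Put $y=\lfloor U(s)\rfloor$. By Lemma \ref{prep}(b), $\zeta[r,\cdot]\ge z_0$ on $[y+Ch,2r)$ for $r\in[s,s+Kh^3]$. Apply Lemma \ref{upper} with $w=h$, $\beta=y+Ch$ and $L=(C+C_1+2)h$. It gives $U(s+Kh^3)\ge y-C_1h+cKh$, a contradiction for large $K$.
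\end{proof}

The second step is that particles of high cost are numerous enough to carry the front.

\begin{lem}\label{carry}
Let $s\le T/2$, $\la(s)\le s^{0.35}$, $h\ge s^{0.3}$ and $W(s,h)\le Z(s)/2$. For $s\le r\le s+ch^3$,
\[
\ol(r)\le\la(s)+k,\qquad\text{where } k=C\,\frac{r-s+\la(s)^2}{h^2}+C\gamma^2 .
\]
If also $r$ is an integer with $r\ge s+5\la(s)^2$, then a packet $(y',u',h')$ is present at time $r$ with $y'\le\la(s)$ and $y'-u'-h'\ge-k$.
\end{lem}

\begin{proof}
Write $\la=\la(s)$. The particles of cost at least $h$ carry half of $Z(s)$. Grouping them by the integer parts of depth and cost, we find a packet $(y,u,h_1)$ with $h_1\ge h$ and $u+h_1\le\la+3\log T$. By \eqref{packet}, both $y$ and $h$ are at most $\la+4\log T$.

Put $Y=\lfloor\la\rfloor-3\gamma$. By \eqref{ahead} and Lemma \ref{mono}, after time $s$ we have $\zeta\le T^{-2}$ at all depths up to $Y+2$. We move the packet three times.
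\begin{enumerate}
\item Apply Lemma \ref{prep}(a) with $m=4\gamma$, and call the new level $u_1$.
\item Move the packet to $Y$ by Lemma \ref{move}(b), with $J=[u_1+2m,Y+2]$ and $n=2|J|^2\le2\la^2$.
\item Move it from $Y$ to $Y$ by Lemma \ref{move}(b), with $J=[Y+2-\lfloor h/2\rfloor,Y+2]$, arriving at time $r$.
\end{enumerate}
Before the last step, the level is at most $Y-h+C\gamma$. That step is therefore allowed for every integer $r$ with $5\la^2\le r-s\le h^3/1000$. In total, the sum of level and cost grows by at most $C\gamma^2+C(r-s)/h^2$. This proves the second assertion. The first follows from \eqref{packet} and Lemma \ref{mono} at time $\lceil\max(r,s+5\la^2)\rceil$.
\end{proof}

\begin{prop}\label{front}
If $t$ is large and regular, then $\ol(t)\le b(t)+t^{7\de}$, and $\zeta[t,\cdot]\ge z_0$ on $[b(t)+t^{7\de},2t)$.
\end{prop}

\begin{proof}
Take $T=\lceil2t\rceil$. By Lemma \ref{slow}, Lemma \ref{carry} applies at every $s\in[t/2,t]$ with $h=\lceil s^{1/3-\de}\rceil$. Iterating it in steps of length $t^{0.9}$ gives
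\[
\ol(t)\le\ol(r)+C(t-r)t^{-2/3+2\de}+Ct^{4\de},\qquad t/2\le r\le t .
\]
For $r\le t/2$, the integral in the definition of $b(t)$ exceeds $\ol(t)$. Hence $b(t)\ge\ol(t)-Ct^{4\de}$.

Now put $s=t-t^{2/3+3\de}$, $m=\lceil t^{6\de}\rceil$ and $r=\lfloor t-20m\rfloor$. Lemma \ref{carry} provides a packet at time $r$, with $k\le m$. Lemma \ref{prep}(b) then gives $\zeta[t,\cdot]\ge z_0$ on $[\ol(t)+Cm,2t)$.
\end{proof}

\subsection{Trading cost for width}

The next two propositions say that a cost of order $w^3$ corresponds to a shift of order $w$ in the initial condition of \eqref{flow}. Put $C_2=C_1+3$.

\begin{prop}\label{kill}
Assume \eqref{param} with $w\ge2E$, and let $\ell$ be the solution with $\ell(s)=b(s)-y+C_2w$. Suppose that all times in $[s,t]$ are regular and that $\max(\ell,L_0)\ge2w$ on $[s,t]$. Then
\[
W(t,h)\le e^{\ell(t)-b(t)-3w}.
\]
In particular, $W(t,h)<Z(t)/2$ if $\ell(t)\le2w$.
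\end{prop}

\begin{proof}
Apply Lemma \ref{upper} with $\beta=b+E$ and $L=\max(\ell,L_0,2w)$, so that $u=b-\ell+3w$ on $[s,t]$. Proposition \ref{front} gives the condition on $\zeta$, and also $Z(t)\ge e^{-b(t)-E}$.
\end{proof}

\begin{prop}\label{gain}
Let $(y,u,h)$ be present at time $s$, with $y\le b(s)+E$. Let $w\in[T^{1/20},s^{3/8}]$ be an integer, and let $\ell$ be the solution with $\ell(s)=b(s)-u+w$. If $\ell(s)\ge700e^5w$, then $\ell(t)\le h+Cw^3$ for all $t\in[s,T]$.
\end{prop}

\begin{proof}
By \eqref{packet}, $\ell(s)\le h+2w$. By \eqref{death}, we may assume $\ell\ge L_0$ on $[s,t]$. Since $\ell'\le1$, a bound at one time extends over the next $Cw^2$ units of time. We may therefore ignore the periods taken up by Lemma \ref{prep}(a) below.

\emph{A tube reaching behind the front.} Apply Lemma \ref{prep}(a) with $m=4E$ and $Y=\lfloor b(s)\rfloor-2E$. At the resulting time $s_1$, apply Lemma \ref{lower} with $12w$ in place of $w$. The solution $\ell_1$ of that lemma satisfies
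\[
\ell_1(s_1)\ge b(s_1)-u+3w-186E\ge\max\{\ell(s_1)+w,\ \ell(s)\}.
\]
Let $\sigma(r)=\int_{s_1}^r\pi^2\ell_1^{-3}$, and let $s_2$ be the first integer time with $\sigma\ge4$. Up to time $\min(s_2,t)$ we have $\sigma\le5$ and $(\log\ell_1)'\ge-\sigma'$, so $\ell_1\ge700w$. Lemma \ref{lower} thus gives, at each such time, a packet of position at most $b+12w$, level at most $b-\ell_1+3w$ and cost at most $h+Cw^3$. By \eqref{packet}, $\ell\le\ell_1\le h+Cw^3$. This settles the case $t\le s_2$. If $t>s_2$, then \eqref{gap} gives $\ell_1(s_2)-\ell(s_2)\ge e^8w$.

\emph{A tube ahead of the front.} At time $s_2$, apply Lemma \ref{prep}(a) with $m=13w$ and $Y=\lfloor b(s_2)\rfloor-2E$. At the resulting time $s_3$, apply Lemma \ref{lower} with $1$ in place of $w$. Its solution $\ell_2$ satisfies
\[
\ell_2(s_3)-b(s_3)\ge\ell_1(s_2)-b(s_2)-602w\ge\ell(s_2)-b(s_2)\ge\ell(s_3)-b(s_3).
\]
Hence $\ell_2\ge\ell\ge L_0$ on $[s_3,t]$. The additional cost is at most $CE$, because $\int_1^TL_0^{-3}\le E$. By \eqref{packet} again, $\ell(t)\le\ell_2(t)\le h+Cw^3$.
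\end{proof}

\begin{prop}\label{regular}
All large times are regular.
\end{prop}

\begin{proof}
By \eqref{known}, \eqref{ahead} and Lemma \ref{mono}, there are arbitrarily large integers $t$ with $\ol(t)\le t^{1/3+\de}$. It suffices to show that this inequality passes from $t$ to $t'=t+\lfloor t^{1-\de}\rfloor$.

All times in $[t/2,t]$ are regular. Put $T=2t$, $h=\lceil t^{1/3-\de/4}\rceil$ and $w=\lceil h^{1/3}\rceil$. If $W(t,h)\le Z(t)/2$, then Lemma \ref{carry} gives
\[
\ol(t')\le\ol(t)+Ct^{1/3-\de/2}\le(t')^{1/3+\de},
\]
as required. Suppose instead that $W(t,h)>Z(t)/2$. By Lemma \ref{mono}, $U(\cdot,h)\le t^{0.35}$ on $[t/2,t]$.

We first find a packet near the front or ahead of it. Let $Q(r)=\sum_{h_i<h}e^{-V_i-h_i/h}$, so that $W(r,h)/e\le Q(r)\le1$. We claim that at some time $s\in[0.5t,0.6t]$, depths at most $b+E$ carry half of $Q$. Depths at least $2r$ contribute at most $e^{-r/2}$ by (P3). So if the claim fails, a third of $Q$ lies in $\{\zeta\ge z_0\}$ throughout this period, by Proposition \ref{front}. For as long as this holds, $e^{z_0r/(3h)}Q(r)$ is a supermartingale. Markov's inequality and Borel--Cantelli then give $Q(0.6t)\le t^2e^{-z_0t/(30h)}$, contrary to the bound on $U$. This proves the claim. Hence a packet $(y,u,h)$ is present at time $s$ with $y\le b(s)+E$ and $u\le U(s,h)+3\log T$.

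Let $s'=\lceil s\rceil$. By Lemma \ref{mono}, $W(s',h)\le e^{-(u-E)}$. Let $\ell,\tilde\ell$ be the solutions with
\[
\ell(s')=b(s')-u+E+C_2w,\qquad\tilde\ell(s)=b(s)-u+(C_2+2)w .
\]
Then $\tilde\ell(s')-\ell(s')\ge w$. Proposition \ref{kill} gives $\ell(t)>0$, so $\ell>L_0$ on $[s',0.9t]$ by \eqref{death}. In particular $\tilde\ell(s)/w$ is large, and Proposition \ref{gain} gives $\tilde\ell\le Ch$. By \eqref{gap}, $\tilde\ell-\ell$ grows on $[s',0.9t]$ by a factor at least $\exp(ct/h^3)\ge\exp(ct^{3\de/4})$. This contradicts $\tilde\ell\le Ch$.
\end{proof}

Propositions \ref{front} and \ref{regular} prove \eqref{behind}. They also give the lower bound in \eqref{lag1}, as follows. For large $t$, take $T=\lceil2t\rceil$, $s=\lceil T^{1/2}\rceil$, $w=\lceil T^{1/8}\rceil$, $h=w^3$ and $y=0$ in Proposition \ref{kill}. By \eqref{half}, $\ell(T)>0$, so $\ell>L_0$ on $[s,t]$. Thus
\begin{equation}\label{split}
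b(r)+C_2w=\ell(r)+u(r),\qquad u(r)=\int_s^r\pi^2\ell^{-2},\qquad s\le r\le t .
\end{equation}
With $B=b(t)+C_2w$, we get $u'(B-u)^2\ge\pi^2$, hence $B^3\ge3\pi^2(t-s)$. Therefore
\begin{equation}\label{low}
\liminf_{t\to\infty}t^{-1/3}b(t)\ge(3\pi^2)^{1/3}=\sqrt2\cdot\tfrac{2^{2/3}}3c^* .
\end{equation}

\subsection{The cross-ratio argument}

Let $\ell_x$ be the solution with $\ell_x(1)=b(1)+x$, and let $\tau_x$ be the first time at which $\ell_x\le L_0$. Put $\tau_x'=\tau_x+L_0(\tau_x)^3$.

\begin{lem}\label{classes}
For large $x$, with $w=\lfloor x/(2C_2)\rfloor$, the following hold.
\begin{itemize}
\item[(a)] $\ell_x\le Cx^3$ on $[1,x^{11}]$, and $\tau_x\le Cx^9\log x$.
\item[(b)] $W(t,w^3)\le e^{-b(t)-3w}\le Z(t)/2$ for $\tau_x'\le t\le x^{11}$.
\item[(c)] There is a constant $\eta>0$ such that any solution with $\ell(s)\le\eta x^3$ for some $s\in[\tau_x,x^{9+\de}]$ satisfies $\ell(s+x^9)\le0$.
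\end{itemize}
\end{lem}

\begin{proof}
Take $T=\lceil x^{11}\rceil$.

(a) By \eqref{low}, there is $s=\lceil Cx^3\rceil$ with $b(s)\ge700e^5\lceil2x\rceil$. By (P3), a packet $(y,y,2\bar zs)$ with $y\le\log^2s$ is present at time $s$. Apply Proposition \ref{gain} with $\lceil2x\rceil$ in place of $w$. Its solution lies above $\ell_x$, because $\ell_x\le b+x$. Before time $s$, we have $\ell_x\le b(s)+x\le x^3$. This proves the first bound. By \eqref{gap}, $\ell_{2x}-\ell_x$ grows at exponential rate at least $cx^{-9}$ until time $\min(\tau_x,x^{11})$, and it stays below $Cx^3$. This proves the second.

(b) Let $s=\lfloor x^3/100\rfloor$. Since $\pi^2s/(x/2)^2<x/2$, we have $\ell_x\ge b+x/2$ on $[1,s]$, and $\tau_x>s$. Apply Proposition \ref{kill} with $y=0$ and $h=w^3$. Its solution $\ell$ lies below $\ell_x$.

Suppose that $\max(\ell,L_0)$ equals $2w$ for a first time $t\le T$. Then $W(t,h)<Z(t)/2$. But $L_0(t)\le2w$ and regularity give $\la(t)\le w^2$, contrary to \eqref{half}. So Proposition \ref{kill} applies up to time $T$. After time $\tau_x'$, we have $\ell\le\ell_x\le0$.

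(c) For $s\in[\tau_x,x^{9+\de}]$ and $0\le r-s\le cx^9$, we have
\[
b(r)-b(s)\le C(r-s)x^{-6}+o(x^3).
\]
For $s\ge\tau'_x$, this follows from (b), Lemma \ref{carry} and Proposition \ref{front}. On $[\tau_x,\tau_x']$, the function $b$ increases by at most $\tau_x^{1/3-3\de}=o(x^3)$.

Take $\eta$ small and suppose $\ell(s)\le\eta x^3$. For $r\in[s,s+\eta^3x^9]$, both $\ell(s)+b(r)-b(s)$ and $L_0(r)$ are at most $2\eta x^3$. Hence
\[
\ell(s+\eta^3x^9)\le2\eta x^3-\frac{\pi^2\eta^3x^9}{(2\eta x^3)^2}<0 .\qedhere
\]
\end{proof}

It remains to remove the logarithm in (a).

\begin{prop}\label{koebe}
For large $x$, $\tau_x\le Cx^9$.
\end{prop}

\begin{proof}
It suffices to show that $\tau_{3x}-\tau_{2x}\le Kx^9$ for a large constant $K$. Suppose not. Write $\ell_j$ for $\ell_{jx}$, $1\le j\le4$, and put
\[
p_j=1/\ell_j,\qquad G=\ell_4-\ell_3,\qquad H=\ell_3-\ell_2 .
\]
By \eqref{gap} and Lemma \ref{classes}(a), $G$ grows at exponential rate at least $cx^{-9}$ until $\tau_{3x}$, and it stays below $Cx^3$. Together with Lemma \ref{classes}(c), this gives
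\begin{equation}\label{tiny}
G\le Ce^{-cK}x^3\quad\text{and}\quad\ell_3>\eta x^3\qquad\text{on }[\tau_x,\tau_{2x}].
\end{equation}
We show that $H$ is then small as well.

Until time $\tau_x$, all four solutions lie above $L_0$. By \eqref{gap},
\[
\frac d{dt}\log\frac{(\ell_3-\ell_2)(\ell_4-\ell_1)}{(\ell_2-\ell_1)(\ell_4-\ell_3)}
=\pi^2(p_2-p_4)(p_3-p_1)(p_1+p_2+p_3+p_4)<0 .
\]
The cross-ratio equals $3$ at time $1$, so $H(\tau_x)\le3G(\tau_x)$.

On $[\tau_x,\tau_{2x}]$, for as long as $H\le\eta x^3/2$, we have $p_2\le2p_3$ and $p_4\ge p_3/2$. By \eqref{gap},
\begin{align*}
\big(\log(H/G)\big)'&=\pi^2p_3(p_2-p_4)(p_2+p_3+p_4)\le8\pi^2p_3^4\,(G+H),\\
(G+H)'&\ge2\pi^2p_4^3\,(G+H)\ge\tfrac14\pi^2p_3^3\,(G+H).
\end{align*}
Thus $(\log(H/G))'\le32(G+H)'/(\eta x^3)$. Since $G+H\le\eta x^3$, integration gives $H\le3e^{32}G$. For large $K$, \eqref{tiny} shows that $H$ never reaches $\eta x^3/2$ on this interval. Hence $\ell_2(\tau_{2x})\ge\eta x^3/2$. But $\ell_2(\tau_{2x})=L_0(\tau_{2x})=o(x^3)$, a contradiction.
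\end{proof}

\begin{proof}[End of the proof of Theorem \ref{position}]
Take $x=ct^{1/9}$ with $c$ small. By Proposition \ref{koebe} and Lemma \ref{classes}(b), for all large $t$,
\begin{equation}\label{key}
W(t,ct^{1/3})\le e^{-b(t)-ct^{1/9}}\le Z(t)/2 .
\end{equation}
Lemma \ref{carry} gives $\ol((1+c)t)\le\ol(t)+Ct^{1/3}$. Hence $\ol(t)\le Ct^{1/3}$ for large $t$, which completes \eqref{lag1}.

For \eqref{lag2}, multiply \eqref{split} by $r^{-4/3}$ and integrate the term $u$ by parts. Since $u(t)\le Ct^{1/3}$ and $w\le s^{1/3}$,
\[
\int_s^t\frac{b(r)}{r^{4/3}}\,dr\ge\int_s^t\Big(\frac{\ell(r)}{r^{1/3}}+\frac{3\pi^2r^{2/3}}{\ell(r)^2}\Big)\frac{dr}r-C\ge\sqrt2\,c^*\log\frac ts-C .
\]
Here we used $\min_{a>0}(a+3\pi^2/a^2)=\sqrt2c^*$. As $s\sim\sqrt{2t}$, the range of integration in \eqref{lag2} is covered, up to a bounded piece, by $O(\log\log t)$ such intervals. This proves \eqref{lag2}.

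By (P3), $\max_iM_i\ge Z$, which gives the lower bound in \eqref{mass}. For the upper bound, consider a particle with cost less than $c't^{1/3}$ at time $t$, where $c'$ is small. By \eqref{key}, its ancestor at any time $r\in[t/2,t]$ has depth at least $b(r)+cr^{1/9}$. So the ancestor sees a density at least $z_0$ whenever its position is positive. By symmetry, the same holds whenever its position is negative. Its cost at time $t$ is then at least $z_0t/2$, a contradiction.
\end{proof}

\section{The width of the front}\label{secwidth}

\subsection{An approximate equation for the mass}

Let $\nu_t=\sum_iM_i(t)\delta_{X_i(t)}$. Almost surely no three particles ever share a position. So by \eqref{mass}, $\zeta$ and $\phi*\nu_t$ differ by at most $Ce^{-ct^{1/3}}$.

\begin{lem}\label{weak}
The following holds for all large $t$ and all $[r_1,r_2]\subset[t/2,2t]$. Let $f,F$ be functions on $[r_1,r_2]\times\R$ whose supremum norms and Lipschitz constants are at most $e^{t^{1/4}}$. If $f_r+\frac12f_{xx}\le F$ in the sense of distributions, then
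\[
\langle\nu_{r_2},f\rangle\le\langle\nu_{r_1},f\rangle+\int_{r_1}^{r_2}\langle\nu_r,F+(1-\zeta)f\rangle\,dr+e^{-t^{1/4}} .
\]
\end{lem}

\begin{proof}
Let $T=\lceil2t\rceil$ and $e_k(x)=e^{i\pi kx/(4T)}$ for $k\in\mathbb Z$. Let $N_k$ be the martingale
\[
\langle\nu_r,e_k\rangle-\langle\nu_{T/8},e_k\rangle-\int_{T/8}^r\langle\nu,\tfrac12e_k''+(1-\zeta)e_k\rangle,\qquad T/8\le r\le T,
\]
stopped if (P1), (P3) or \eqref{mass} fails. Its bracket is at most $CT^2(1+k^2)e^{-cT^{1/3}}$. By Doob's inequality and Borel--Cantelli, $\sup|N_k|\le(1+k^2)e^{-cT^{1/3}/4}$ for all $k$ and all large $T$.

Mollify $f$ and $F$ in $x$ at scale $e^{-T^{0.3}}$. This preserves the differential inequality and changes all terms by $o(e^{-t^{1/4}})$. Cut $f$ off smoothly between $|x|=2T$ and $|x|=3T$, where there are no particles, and write $f=\sum_kf_k(r)e_k$. Then $|f_k|+|f_k'|\le e^{5T^{0.3}}/(1+k^4)$. The remaining error is $\sum_k\int f_k\,dN_k$. Integration by parts, path by path, shows that it is $o(e^{-t^{1/4}})$.
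\end{proof}

\begin{lem}\label{grow}
There are constants $\theta_0$ and $z_1\in(0,z_0]$ with the following property for large $r$. If $\theta\in[\theta_0,2\theta_0]$, $|x-y|\le\theta$ and $\zeta(r,y)\ge e^{-r^{1/5}}$, then
\[
\zeta(r+\theta,x)\ge\min\{2\zeta(r,y),z_1\}.
\]
\end{lem}

\begin{proof}
Fix $B>R$ and $\theta\ge1$, and suppose $\zeta\le\kappa$ on $[r,r+\theta]\times[x-B,x+B]$. Take a smooth function $0\le g\le1$, supported in $(x-R,x+R)$ and equal to $1$ on $[x-R/2,x+R/2]$. Let $f$ solve $f_r+\frac12f_{xx}=(\kappa-1)f$ in the box, with final value $g$ and zero boundary values. Extend it by zero. Lemma \ref{weak}, applied to $-f$, gives
\begin{equation}\label{harnack}
\zeta(r+\theta,x)\ge e^{(1-\kappa)\theta}\,p\,\zeta(r,y)-Ce^{-r^{1/4}} .
\end{equation}
Here $p$ is the least probability that a Brownian motion started within $R$ of $y$ stays in the box and ends within $R/2$ of $x$. With $\kappa=\bar z$, any fixed $B$ is allowed.

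Now let $\theta,x,y$ be as in the statement, and take $B=10\theta_0$. Suppose first that $\zeta\le\frac14$ on $[r,r+\theta-1]\times[x-B,x+B]$. Use \eqref{harnack} on this box, where $p\ge c\theta^{-1/2}e^{-\theta/2}$, and then with $\kappa=\bar z$ for the last unit of time. The density is multiplied by at least $c\theta^{-1/2}e^{\theta/4}$, which exceeds $2$ for large $\theta_0$. If instead $\zeta>\frac14$ at some point of the box, use \eqref{harnack} from that point with $\kappa=\bar z$. This bounds $\zeta(r+\theta,x)$ below by a constant depending on $\theta_0$.
\end{proof}

\subsection{Proof of Theorem \ref{steep}}

Let $t$ be large, and let $x>0$ satisfy $\zeta(t,x)<z_1$. We prove that $\zeta(t,x+K)\le Ce^{-K/3}$. Letting $x$ approach $\xi(t)$ then gives the first assertion. By \eqref{behind}, the depth $V_x$ of $x$ is at most $\la(t)+t^{8\de}$. So \eqref{ahead} covers $K\ge t^{9\de}$, and (P1) covers bounded $K$. Assume from now on that $K$ is large and $K\le t^{9\de}$. Put $S=t^{1/10}$.

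Iterating Lemma \ref{grow} along a straight segment that ends at $(t,x)$ shows that
\begin{equation}\label{cone}
\zeta(t-\tau,y)\le Ce^{-c\tau}\qquad\text{for }|y-x|\le\tau\le S .
\end{equation}
We build a test function that is large near $x+K$ and, except for bounded $\tau$, negative only inside this cone.

For $z\ge0$, let $\Gamma_n(\tau,z)=z(\tau+n)^{-3/2}e^{-z^2/(2(\tau+n))}$, which solves $\Gamma_\tau=\frac12\Gamma_{zz}$. The function $\psi_-=(\Gamma_1-\frac12\Gamma_2)_+$ is a subsolution of the same equation. It vanishes unless
\[
z^2\le2(\tau+1)(\tau+2)\Big(\log2+\tfrac32\log\tfrac{\tau+2}{\tau+1}\Big).
\]
For large $\tau$, this forces $z\le3\tau/2$. Put $z=y-x+\tau/2$. By \eqref{cone} and (P1), $\zeta(t-\tau,y)\le\epsilon(\tau):=Ce^{-c\tau}$ on the support of $\psi_-$. Define
\[
A(\tau)=2\exp\int_\tau^\infty\epsilon,\qquad\psi=\Gamma_{K^2}-A\psi_-,\qquad
f(t-\tau,y)=e^{(y-x)/2+9\tau/8}\,\psi(\tau,z),
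\]
with $\psi=\psi_-=0$ for $z<0$.

Since $A\ge2$, we have $\psi_z(\tau,0+)\le0$, so the corner at $z=0$ is concave. Hence, in the sense of distributions, with $r=t-\tau$,
\[
f_r+\tfrac12f_{yy}+f=e^{(y-x)/2+9\tau/8}\big(-\psi_\tau+\tfrac12\psi_{zz}\big)\le-e^{(y-x)/2+9\tau/8}\,\epsilon A\psi_- .
\]
The right side is at most $\zeta f$. The supremum norms and Lipschitz constants involved are at most $e^{C(S+K^2)}$. Lemma \ref{weak} therefore gives
\begin{equation}\label{dual}
\langle\nu_t,f\rangle\le\langle\nu_{t-S},f\rangle+1 .
\end{equation}
At $\tau=0$, the negative part of $f$ is bounded and has bounded support. So the left side of \eqref{dual} is at least $cK^{-2}e^{K/2}\zeta(t,x+K)-C$. At $\tau=S$, we have $\psi\le1$, and $y-x\ge-S/2$ on the support of $f$. Thus $f\le e^{1.6S}e^{\sqrt2(y-x)}$. By \eqref{behind},
\[
\langle\nu_{t-S},f\rangle\le\exp\big(1.6S-2S+V_x-\la(t-S)\big)\le\exp\big(-0.4S+2t^{8\de}\big)\le1 .
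\]
Hence $\zeta(t,x+K)\le CK^2e^{-K/2}$, as required.

We turn to the motion of $\xi$. Let $(P_s)$ be the heat semigroup, and let $g$ be a smooth bump equal to $1$ within $R$ of $\xi(t)+K$. For $s\le\theta_0$, apply Lemma \ref{weak} to $f=e^{t+s-r}P_{t+s-r}g$. With the bound just proved, this gives $\zeta(t+s,\xi(t)+K)\le Ce^{-K/3}+o(1)$. So $\xi(t+s)\le\xi(t)+C$, and iteration gives the upper bound for all $s$.

Finally, by Lemma \ref{grow}, $\zeta(r,x)\ge z_1$ implies $\zeta(r',x)\ge z_1$ for all $r'\ge r+\theta_0$. Hence $\xi(t+s)\ge\xi(t-\theta_0)\ge\xi(t)-C$ for all $s\ge0$.\qed

\subsection{Proof of Theorem \ref{equil}}

Let $t_n\to\infty$ and $x_n\ge0$ satisfy $\xi(t_n)-x_n\to\infty$. We must show that $\zeta(t_n,x_n)\to1$. By Theorem \ref{steep} and its mirror image, for large $n$ we have $\zeta\ge z_1$ on any fixed box around $(t_n,x_n)$, except possibly on the line $x=0$.

Translate $(t_n,x_n)$ to the origin. By (P1) and Lemma \ref{weak}, a subsequence of the translated measures converges vaguely, locally uniformly in time. The limit solves $u_t=\frac12u_{xx}+gu$ with $-\bar z\le g\le1$. Hence
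\[
e^{-\bar z}P_1u(t-1)\le u(t)\le eP_1u(t-1),
\]
and $u$ has a bounded density. It follows that at each time the translates of $\zeta$ converge locally uniformly to $\phi*u$, and that $\phi*u\ge z_1$. So $u$ is a smooth solution of \eqref{pde} on $\R^2$ with $c\le u\le C$. We show that $u\equiv1$.

We first bound $u$ explicitly, using local averages as in \cite{HR}. The function $p(t,x)=\int_{x-R/2}^{x+R/2}u$ satisfies $p_t\le\frac12p_{xx}+p-p^2/(2R)$. Comparison with the logistic equation started at time $-\infty$ gives $p\le2R$. So an interval of length $l$ carries mass at most $2l+2R$. Integrating this over the level sets of the heat kernel, and using $R\le1$, we get
\[
u(t)\le e^{1/4}P_{1/4}u(t-\tfrac14)\le e^{1/4}\big(2+2R\sqrt{2/\pi}\big)<5 .
\]

We then use a weighted version of the Lotka--Volterra entropy; see \cite{Po} for its use on bounded domains. Let $\chi(x)=1/\cosh(x/N)$, $v=\chi\cdot(u-1)$ and $\mathcal H(t)=\int\chi^2(u-1-\log u)\,dx$. Since $|\chi'|\le\chi/N$,
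\begin{align*}
\mathcal H'&=-\frac12\int\chi^2\frac{u_x^2}{u^2}-\int\chi\chi'\,\frac{u-1}u\,u_x-\int\chi^2(u-1)\,\phi*(u-1)\\
&\le-\frac1{50}\|v_x\|_2^2-\langle v,\phi*v\rangle+\frac CN\|v\|_{H^1}^2 .
\end{align*}
For $a\ge0$, we have $-\sin a\le(a-\pi)_+\le4a^3/(27\pi^2)$. Hence $\hat\phi(k)=\sin(Rk)/(Rk)\ge-k^2/60$. As $\hat\phi(0)=1$, it follows that $k^2/50+\hat\phi(k)\ge c(1+k^2)$. For large $N$, Plancherel's formula gives $\mathcal H'\le-c\|v\|_2^2\le-c\mathcal H$. Since $\mathcal H$ is nonnegative and bounded on $\R$, it vanishes identically.\qed

\section{Uniform estimates in tubes}\label{sectubes}

We prove Lemmas \ref{move}, \ref{upper} and \ref{lower}. After rounding costs up, each lemma involves at most $T^C$ values of integer parameters. For each value we bound the failure probability by $Ce^{-c\gamma}$, and Borel--Cantelli concludes. All processes are stopped if (P1), (P3), the bound $\ol(t)\le\la(t)+\log^2t$ or a hypothesis of the lemma fails. When we start from a packet, we select exactly $\lceil e^{y-u}\rceil$ of its particles by a fixed rule.

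Sine martingales for BBM in a tube are standard \cite{BBS,HaR}, and so are the product martingales of McKean \cite{McK}. Our tubes are random and only Lipschitz, so we use powers of the sine to absorb the motion of the walls.

Let $F=e^{\kappa(t)-V-qh}f(t,V)$, with $\kappa$ and $f$ adapted. The depth of a particle has generator $\partial_V^2+2\partial_V$. Hence $\sum F=\sum_iF(t,V_i,h_i)$ has drift $\sum\mathcal AF$, where
\begin{equation}\label{gen}
\frac{\mathcal AF}F=\kappa'-q\zeta+\frac{f_t+f_{VV}}f .
\end{equation}
We take $f=\sin^p\omega$, with $\omega=k(\theta-a)$ and $k=\pi/L$. Here $a$, $L$ and $p\le2$ depend on $t$, and $\theta=\theta(t,V)$ satisfies $0\le\theta_V\le1$. Then
\begin{equation}\label{sine}
\begin{aligned}
\frac{f_t+f_{VV}}f={}&p\cot\omega\,(\omega_t+k\theta_{VV})-pk^2\theta_V^2\\
&+p(p-1)k^2\theta_V^2\cot^2\omega+p'\log\sin\omega .
\end{aligned}
\end{equation}

For lower bounds we take $p>1$ and discard particles when they leave the tube $\{0<\omega<\pi\}$. By It\^o's formula and $e^{-F}-1\le-F+F^2/2$, the process $\exp(-\sum F)$ is a supermartingale if $\mathcal AF\ge F_V^2+F^2/2$. A sufficient condition is
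\begin{equation}\label{sub}
\mathcal AF/F\ge F\,(3+8k^2\cot^2\omega).
\end{equation}
Under \eqref{sub}, given the state at time $s$, the sum $\sum F$ ever falls below $1$ with probability at most $\exp(1-\sum F(s))$.

\subsection{Proof of Lemma \ref{move}}

(a) Start from the first time in $[s-1,s]$ at which the packet is present. Call one of its particles good if it has at least $e^{3n/4}$ descendants at time $s+n$, and all their paths stay within $3n$ of its initial position in $\R$. Their depths then change by at most $7n$.

The number of descendants is geometric. This and the many-to-one formula show that a particle is not good with probability at most $Ce^{-n/4}$. By Markov's inequality, half of the particles are good except with probability $Ce^{-n/4}$. Some unit interval of depths then contains at least $e^{y-u+3n/4}/(32n)\ge e^{y-u+2n/3+1}$ of their descendants.

(b) We use a deterministic tube $[a,a+L]$. It expands from $[y-1,y+2]$ to $J$ with $L=(9+r-s)^{1/2}$ at time $r$. It then stays equal to $J$, and finally contracts to $[y',y'+1]$ with $L=(1+s+n-r)^{1/2}$. Its endpoints move at speed at most $1/(2L)$, so $|\omega_t|\le k^2$.

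Take $\theta=V$, $p=2$, $q=0$ and $\kappa=u+\gamma/2+\int_s^r4k^2$. By \eqref{sine}, $\mathcal AF/F\ge k^2(1+\cot^2\omega)$. Also $\int4k^2\le40n/|J|^2+C\log T$. So $\kappa\le u+\Delta-3\log T$, and $F\le T^{-3}$ in $J$. Hence \eqref{sub} holds. Initially $\sum F\ge ce^{\gamma/2}$, so with the required probability $\sum F\ge1$ at time $s+n$. At least $e^{y'-u-\Delta}$ particles have then reached $[y',y'+1]$ without leaving $J$.\qed

\subsection{Proof of Lemma \ref{upper}}

In this proof and the next, put $\ve=t^{-1/3}$, $\bar v=t^{-2/3+5\de}$ and $\rho=t^{-1+11\de}$. Then $\int_1^T\rho\le E/8$. Since $L\ge L_0$, we also have $\ve k^2+\bar v^2/\ve=o(\rho)$. Define
\[
\theta=\beta+w\,\Theta\Big(\frac{V-\beta}w\Big),\qquad
\Theta(z)=\begin{cases}z,&z\le0,\\ z-z^2/2,&0\le z\le1,\\ 1/2,&z\ge1.\end{cases}
\]
In both proofs $a+L-\beta$ is constant, so $|\omega_t|\le4k\bar v$. For $p=1\mp\ve$, the last term of \eqref{sine} has the favourable sign.

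Here we take $a=\beta+w-L$, $p=1-\ve$, $q=6/(z_0w^2)$ and $\kappa=\int_s^t(k^2-\rho)$. We sum $F$ over the particles of cost less than $h$, and stop at the first time when $W(t,h)\ge e^{-u(t)}$. Up to and including that time, these particles have depth at least $u\ge a+1$. So $f\ge2/T$ on all of them.

For $V<\beta$, completing the square in \eqref{sine} gives
\begin{equation}\label{super}
\frac{f_t+f_{VV}}f\le-k^2+\ve k^2+\frac{4\bar v^2}\ve\le-k^2+\rho .
\end{equation}
For $V>\beta$, the angle $\omega$ is at distance at least $kw/2$ from $0$ and $\pi$. So $k|\cot\omega|\le2/w$, and \eqref{sine} is at most $3/w^2$. Also $k^2\le3/w^2$. By the choice of $q$, we get $\mathcal AF\le0$ for all $V<2t$. By (P3), depths $V\ge2t$ contribute a drift of at most $e^{-t/3}$, whose integral from $s$ is at most $e^{-y}$.

Thus $\sum F$ reaches $e^{-y+w}$ with probability at most $2e^{-w}$. On the other hand, at the stopping time we would have
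\[
\sum F\ge\frac2T\,e^{\kappa-qh-u}\ge\exp\big(-y+C_1w-6w/z_0-E-\log T\big)\ge e^{-y+w}.
\]
This proves the lemma.\qed

\subsection{Proof of Lemma \ref{lower}}

Take $\beta=b-E$, $L=\ell$ and $a=\beta+w/4-\ell$, so that $a(t)=u+E+\int_s^tk^2$. Take $p=1+\ve$, $q=1/(\bar zw^2)$ and $\kappa=a-E/2+\int_s^t\rho$. We follow the descendants of the packet that stay in the tube. In $F$ we count only the cost $h'_i$ incurred after time $s$.

For $V<\beta$, \eqref{ahead} gives $\zeta\le T^{-2}$. Completing the square with half of the $\cot^2$ term in \eqref{sine}, we get
\begin{equation}\label{surplus}
\mathcal AF/F\ge\tfrac12\rho+\tfrac12\ve k^2\cot^2\omega .
\end{equation}
For $V>\beta$ in the tube, we have $\Theta\le\frac14$. Hence $V\le\beta+0.3w$, $\theta_V^2\ge\frac12$ and $\theta_{VV}=-1/w$. Moreover $\pi-\omega\le kw/4\le\pi/8$, so $-k\cot\omega\ge3/w$. The first term of \eqref{sine} is then at least $3/(2w^2)\ge q\bar z$, and \eqref{surplus} holds again.

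In the tube, $F\le e^{\kappa-a}\le e^{-E/4}$, so \eqref{surplus} implies \eqref{sub}. Initially $\sum F\ge e^{E/2-1}T^{-2}$. With the required probability, $\sum F\ge1$ at all times, and so
\begin{equation}\label{lb}
\sum e^{-V_i-qh_i'}\ge e^{-a(t)} .
\end{equation}

To bound the costs, we estimate the same sum with $q=0$ from above. Use $\theta=V$ and $p=1-\ve$ on the wider interval $[a-w/2,a+\ell+w/2]$. Inequality \eqref{super} holds on all of it, and $f\ge c/T$ on the original tube. By the maximal inequality, except with probability $2e^{-E/2}$,
\begin{equation}\label{ub}
\sum e^{-V_i}\le\exp\Big(-u+E-\int_s^t\frac{\pi^2}{(\ell+w)^2}\Big)\le e^{-a(t)+2E+2w\sigma(t)}
\end{equation}
at all times. By \eqref{lb} and \eqref{ub}, the particles with $qh_i'\le2w\sigma+3E$ satisfy $\sum e^{-V_i}\ge e^{-a}/2$. They therefore contain a packet of level at most $a+3\log T\le b-\ell+w/4$, with the stated position and cost.\qed

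\end{document}
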